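# Rigidity and the Verlinde formula for weight modules at admissible levels with denominator 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fasquel, Raymond and Ridout computed the modular S-transforms of the weight modules of $L_k(\mathfrak{sl}_3)$ at $k=-3+u/2$. They derived Grothendieck fusion rules from three conjectures: closure under fusion, exactness of fusion, and the standard Verlinde formula. We prove all three. The category of finitely generated weight modules is a ribbon category with trivial Müger centre and enough projectives. Our construction of the ribbon structure uses only the associated variety, so it also applies to $L_k(\mathfrak{sp}_{2n})$ for every $n$ and every $k\in-\frac12+\mathbb Z_{\ge0}$.

## 1. Introduction

### 1.1 Notation

Let $\mathfrak g$ be a simple Lie algebra with Cartan subalgebra $\mathfrak h$, root vectors $E^\alpha$, root lattice $Q$ and weight lattice $P$. Long roots have norm $2$, and we identify $\mathfrak h$ with $\mathfrak h^*$. Put $V=L_k(\mathfrak g)$.

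A *generalised weight module* is a weak $V$-module that is a direct sum of finite-dimensional joint generalised eigenspaces $M_{\mu,\Delta}$ of $\mathfrak h$ and $L_0$. We write $M_\mu=\bigoplus_\Delta M_{\mu,\Delta}$, and $M'$ for the contragredient. It is a *weight module* if $\mathfrak h$ acts semisimply. Let $\mathcal C$ be the category of finitely generated weight modules.

For $\mathfrak{sl}_3$ at $k=-3+u/2$, with $u\ge3$ odd, we follow [FRR]:

- $\alpha_3=\alpha_1+\alpha_2$ and $\omega_3=\omega_1-\omega_2$.
- $\lambda=(\lambda_0,\lambda_1,\lambda_2)$ runs over the triples of nonnegative integers with sum $u-3$. We put $\bar\lambda=\lambda_1\omega_1+\lambda_2\omega_2$, $\varnothing=(u-3,0,0)$ and $\nabla\lambda=(\lambda_1,\lambda_2,\lambda_0)$.
- $N_{\lambda\lambda'}^{\lambda''}$ are the fusion coefficients of the rational algebra $L_{u-3}(\mathfrak{sl}_3)$.
- $\mathcal L_\lambda$ is the simple ordinary $V$-module of highest weight $\bar\lambda$.
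- $\mathcal R_{\lambda,\gamma}$ is the fully relaxed module with weights in $\gamma+Q$, recalled in §3.1. Its spectral flows $\sigma^g\mathcal R_{\lambda,\gamma}$, $g\in P$, are the *standard modules*.

### 1.2 Previous results

For $\mathfrak{sl}_2$ at admissible levels, the abelian category $\mathcal C$ is described in [ACK]. It is braided monoidal [C2] and rigid [CMY, NORW], and it satisfies the Verlinde formula [C3]. See [CL] for its relation to quantum supergroups.

In higher rank, the ordinary modules at admissible level form a braided monoidal category [CHY]. In simply-laced type it is rigid, with known fusion rules [C1]. For the full weight category I know of no such result in higher rank outside free-field situations, such as the ghost systems of [AW], which have $L_{-1/2}(\mathfrak{sp}_{2n})$ as an orbifold.

For $\mathfrak{sl}_3$ at denominator 2, the S-transforms were computed in [KRW] for $u=3$ and in [FRR] for all $u$. The fusion rules in both papers are conditional; the three unproved claims are listed in [FRR, §5.5]. The general Verlinde theorem of [C3] assumes, among other things, a rigid tensor structure.

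### 1.3 New results

**Theorem A.** *Let $\mathfrak g$ be of type $A$ or $C$, let $k\notin\mathbb Z$, and suppose that the associated variety $X_V$ lies in the closure of the minimal nilpotent orbit. Then every object of $\mathcal C$ has finite length. Moreover, $\mathcal C$ is a ribbon category under the fusion product $\boxtimes$, with the associativity and braiding of [HLZ] and with duals given by contragredients. In particular, $\boxtimes$ is exact.*

By Arakawa's determination of $X_V$ at admissible levels [A1], the hypothesis holds for

- $\mathfrak{sl}_3$ at $k=-3+u/2$, with $u\ge3$ odd;
- $\mathfrak{sp}_{2n}$ at $k\in-\frac12+\mathbb Z_{\ge0}$;
- $\mathfrak{sl}_2$ at nonintegral admissible levels, which is the known case.

In Theorems B and C, $\mathfrak g=\mathfrak{sl}_3$ and $k=-3+u/2$. Let $\mathbb K$ be the tensor product of three rings:

- the fusion ring, with basis $\ell_\lambda$ and structure constants $N_{\lambda\lambda'}^{\lambda''}$;
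- the group ring of $P$, with basis $y^g$;
- the group ring of $\mathfrak h^*/Q$, with basis $t^\gamma$.

Put $\ell=\ell_{\nabla\varnothing}$, $\Omega=\{-\omega_1,\omega_2,\omega_3\}$ and
$$\Theta=2\ell^{-1}+\sum_{g\in\Omega}(y^g+\ell y^{-g}).$$

**Theorem B.**

1. *There is an injective ring homomorphism $\kappa$ from the Grothendieck ring $K(\mathcal C)$ to $\mathbb K$ with*
$$\kappa[\sigma^gM]=y^gt^{ug/2}\kappa[M],\qquad \kappa[\mathcal L_\lambda]=\ell_\lambda t^{\bar\lambda},\qquad \kappa[\mathcal R_{\lambda,\gamma}]=\ell_\lambda t^\gamma\Theta .$$
2. *The fusion rule predicted in [FRR] holds. With $\delta=\gamma+\gamma'$,*
$$[\mathcal R_{\lambda,\gamma}\boxtimes\mathcal R_{\lambda',\gamma'}]=\sum_{\lambda''}N_{\lambda\lambda'}^{\lambda''}\Big(2[\mathcal R_{\nabla^{-1}\lambda'',\delta}]+\sum_{g\in\Omega}\big([\sigma^g\mathcal R_{\lambda'',\delta-ug/2}]+[\sigma^{-g}\mathcal R_{\nabla\lambda'',\delta+ug/2}]\big)\Big).\tag{1}$$
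3. *The standard Verlinde formula holds on all of $\mathcal C$. That is, for all $M,M_1\in\mathcal C$ and generic standard labels $Z$, the S-kernel of [FRR] satisfies*
$$\mathsf S_{M\boxtimes M_1,Z}=\mathsf S_{M,Z}\,\mathsf S_{M_1,Z}/\mathsf S_{V,Z}.$$

**Theorem C.** *The Müger centre of $\mathcal C$ is trivial. Every simple standard module is projective and injective, and $\mathcal C$ has enough projectives. If the standard modules on the right of (1) are all simple, as they are for generic $\delta$, then (1) is a direct sum decomposition.*

Thus $\mathcal C$ is the nonfinite, nonsemisimple modular category expected in [FRR, §1.2]. We do not compute fusion rules for $\mathfrak{sp}_{2n}$, and we do not treat $\mathfrak{sl}_3$ at larger denominators.

### 1.4 Method and general tools

We pass from $V$ to an auxiliary vertex operator algebra whose modules are grading-restricted. This is a bosonic version of the Kazama–Suzuki correspondence [FST], which Creutzig used for $\mathfrak{sl}_2$ [C2]. The new step is to derive the necessary finiteness from the geometry of $X_V$.

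For the fusion rules we induce to the inverse-reduction algebra, following [CMSY, CMY, C3]. The new step there is an order filtration, which determines the class of the induced algebra without computing any fusion product.

For a vertex operator algebra $U$, let $\mathcal C^1_U$ be the category of $C_1$-cofinite grading-restricted generalised modules. We rely on two recent preprints.

**Theorem 1.1** (Huang [H], McRae [Mc]). *The category $\mathcal C^1_U$ is braided monoidal, with the vertex tensor category structure of [HLZ]. If $U$ is simple, $\mathbb Z$-graded and self-contragredient, and $\mathcal C^1_U$ is closed under contragredients, then $\mathcal C_U^1$ is a locally finite abelian ribbon category with duals given by contragredients.*

We also use Li's twists [Li]. Let $\xi$ be a Heisenberg vector of weight one such that $\xi_0$ is semisimple with integer eigenvalues on the algebra. Then $\sigma^\xi X$ denotes the module $X$ with vertex operators $Y(\Delta(\xi,z)\,\cdot\,,z)$, where
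$$\Delta(\xi,z)=z^{\xi_0}\exp\sum_{n\ge1}\frac{(-1)^{n+1}}{n}\xi_nz^{-n}.$$
The twist has the following effects.

- A $\xi$-primary field of charge $q$ is multiplied by $z^q$.
- A Heisenberg zero mode $\eta_0$ is shifted by the pairing $(\xi|\eta)$, and the other modes of $\eta$ are unchanged.
- $L_0$ is shifted by $\xi_0$ plus a constant.

The same formula twists intertwining operators, so $X\boxtimes\sigma^\xi Y\cong\sigma^\xi(X\boxtimes Y)$. Spectral flow is the case $\xi\in\mathfrak h$.

## 2. Proof of Theorem A

Assume the hypotheses of Theorem A. Let $\widehat{\mathcal C}$ be the category of finitely generated generalised weight modules.

**Lemma 2.1.** *If $M\in\widehat{\mathcal C}$, then the real parts of the conformal weights of each $M_\mu$ are bounded below.*

*Proof.* Take $h\in\mathfrak h$ with $(h,h)\ne0$, an integer $n>0$, and $v\in M_{\mu,\Delta}$. The vectors $v_m=h_{-mn}h_n^mv$ lie in $M_{\mu,\Delta}$. For large $m,m'$,
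$$h_{m'n}v_m=\delta_{mm'}\,mnk(h,h)\,h_n^mv.$$
If $h_n^mv$ never vanished, infinitely many $v_m$ would be linearly independent. So the positive Heisenberg modes act locally nilpotently, and $M_\mu$ is the tensor product of a Fock space with a vacuum space.

The conformal weights of $M$ lie in finitely many cosets of $\mathbb Z$. A vacuum space with weights unbounded below would therefore make some $M_{\mu,\Delta}$ infinite-dimensional. ∎

### 2.1 An auxiliary algebra

The lattice $Q$ with the form $2(\cdot,\cdot)$ is even. Let $V_Q=\bigoplus_{\beta\in Q}\mathcal F_\beta$ be its vertex operator algebra. The Fock module $\mathcal F_\beta$ has lowest vector $\mathrm e^\beta$, of conformal weight $(\beta,\beta)$. For $h\in\mathfrak h$, let $\tilde h\in\mathcal F_0$ be the Heisenberg vector whose zero mode is $(\beta,h)$ on $\mathcal F_\beta$.

For a weak $V$-module $M$ with generalised $\mathfrak h$-weights in $\nu+Q$, put
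$$M[\nu]=\bigoplus_{\beta\in Q}M_{\nu+\beta}\otimes\mathcal F_\beta,\qquad U=V[0]\subset V\otimes V_Q .$$
Then $U$ is a $\mathbb Z_{\ge0}$-graded vertex operator algebra, and $M[\nu]$ is a weak $U$-module.

**Lemma 2.2.** *The functor $M\mapsto M[\nu]$ is an equivalence onto the category of weak $U$-modules that decompose over $\mathcal F_0$ as $\bigoplus_\beta\Omega_\beta\otimes\mathcal F_\beta$, with $\mathfrak h$ acting on $\Omega_\beta$ with generalised eigenvalue $\nu+\beta$. The map $\mathcal Y\mapsto\mathcal Y\otimes Y_{V_Q}$ is a bijection between intertwining operators of types*
$$\binom{M_3}{M_1\ M_2}\quad\text{and}\quad\binom{M_3[\nu_1+\nu_2]}{M_1[\nu_1]\ M_2[\nu_2]}.$$

*Proof.* Let $\mathcal X$ be an intertwining operator among $U$-modules of this form. The commutator and iterate formulas for the fields $\tilde h$ express its matrix coefficients through those between the vectors $\mathrm e^\beta$, $\mathrm e^\delta$ and $\mathrm e^{\beta+\delta}$. They do so by the same formulas as for $Y_{V_Q}$. Hence $\mathcal X=\mathcal Y\otimes Y_{V_Q}$ for a unique linear map $\mathcal Y$ on the multiplicity spaces.

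Apply the Jacobi identity for $\mathcal X$ to $a\otimes\mathrm e^\alpha$, $m_1\otimes\mathrm e^\beta$ and $m_2\otimes\mathrm e^\delta$, and take the coefficient of $\mathrm e^{\alpha+\beta+\delta}$. After the usual delta-function substitutions, the lattice factor in each of the three terms is the same monomial
$$\pm z_0^{2(\alpha,\beta)}z_1^{2(\alpha,\delta)}z_2^{2(\beta,\delta)}.$$
Cancelling it gives the Jacobi identity for $\mathcal Y$. Truncation and the $L_{-1}$-derivative property follow from those of $\mathcal X$ and $Y_{V_Q}$.

Apply this first to the vertex operator of a $U$-module. It makes $\bigoplus_\beta\Omega_\beta$ a $V$-module, and so gives the inverse functor. The general case gives the inverse map on intertwining operators. ∎

In particular, $M$ and $M[\nu]$ have the same lattice of submodules. Also $M[\nu]'\cong M'[-\nu]$. So $U$ is simple and self-contragredient.

### 2.2 Finiteness

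For a $U$-module $X$, let $\mathsf K(X)$ be the span of the images of the modes
$$h_{-n},\ \tilde h_{-n}\quad(n\ge1),\qquad (E^\alpha\otimes\mathrm e^\alpha)_{(-j)}\quad(j\ge2).$$
Then $\mathsf K(X)\subset C_1(X)$.

**Lemma 2.3.** *Let $M\in\widehat{\mathcal C}$ have weights in $\nu+Q$. Then $M[\nu]$ is grading-restricted, and $\mathsf K(M[\nu])$ has finite codimension.*

*Proof.* By Lemma 2.1, $M$ has a finite-dimensional graded generating subspace $M^\circ$ stable under $\mathfrak h[t]$. Choose $c\ge1$ with $t^c\mathfrak g[t]M^\circ=0$. By the PBW theorem, $M$ is spanned by monomials in the $E^\alpha_n$ with $n<c$ and the $h_n$ with $n<0$, in any prescribed order, applied to $M^\circ$.

Modulo the images of the $\tilde h_{-n}$, we have
$$(E^\alpha\otimes\mathrm e^\alpha)_{(-j)}(m\otimes\mathrm e^{\beta-\alpha})\equiv\pm E^\alpha_{2(\alpha,\beta-\alpha)-j}\,m\otimes\mathrm e^\beta .$$
So $M[\nu]/\mathsf K(M[\nu])$ is a quotient of $\bigoplus_\beta(M/\mathfrak k_\beta M)_{\nu+\beta}$, where
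$$\mathfrak k_\beta=t^{-1}\mathfrak h[t^{-1}]+\operatorname{span}\{E^\alpha_n:n\le2(\alpha,\beta)-6\}.$$

*Step 1: almost all summands vanish.* Choose simple roots $\alpha_i$ for which $\beta$ is dominant. Let $i$ maximise $p=(\alpha_i,\beta)$, and let $\varpi$ be the $i$th fundamental coweight. Then $p\to\infty$ as $|\beta|\to\infty$, and $(\beta,\varpi)\ge p(\varpi,\varpi)$. Every root with $(\alpha,\varpi)>0$ satisfies $(\alpha,\beta)\ge p$.

For $\beta$ outside a finite set $\Sigma$, we therefore have $2p\ge c+6$, and $(\beta,\varpi)>(\beta',\varpi)$ for every weight $\nu+\beta'$ of $M^\circ$. Each PBW monomial of weight $\nu+\beta$ then contains a factor $E^\alpha_n$ with $(\alpha,\varpi)>0$. Ordering these factors to the left gives
$$M_{\nu+\beta}=\sum_{n<c,\ \ 2(\alpha,\beta)\ge c+6}E^\alpha_nM_{\nu+\beta-\alpha}\subset\mathfrak k_\beta M\qquad(\beta\notin\Sigma).\tag{2}$$

*Step 2: grading restriction.* Let $d(\beta)$ be the least real part of a conformal weight of $M_{\nu+\beta}\otimes\mathcal F_\beta$, or $\infty$ if this space is zero. The roots in (2) satisfy $|\beta|^2-|\beta-\alpha|^2\ge c+4$. Hence for $\beta\notin\Sigma$ there is a root $\alpha$ with
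$$|\beta-\alpha|<|\beta|\quad\text{and}\quad d(\beta)\ge d(\beta-\alpha)+4.$$
Iterating until we reach $\Sigma$ shows that $d(\beta)\to\infty$ as $|\beta|\to\infty$. With Lemma 2.1, this proves that $M[\nu]$ is grading-restricted.

*Step 3: each summand is finite-dimensional.* Fix $\beta$, and filter $M$ by the number of modes applied to $M^\circ$. Then $\operatorname{gr}(M/\mathfrak k_\beta M)$ is a quotient of
$$\overline M=\operatorname{gr}M/\mathfrak k_\beta\operatorname{gr}M.$$
This is a finitely generated module over the polynomial ring in the finitely many $E^\alpha_n$ with $2(\alpha,\beta)-6<n<c$. All other modes, including all Cartan modes, act on it as zero. Let $R$ be the quotient of this polynomial ring by the annihilator of $\overline M$. It is $Q$-graded.

Let $f$ be homogeneous of degree $d$ in the kernel of $\operatorname{Sym}\mathfrak g\to V/C_2(V)$. The corresponding vector of $V$ is a combination of monomials with fewer than $d$ factors. So $f$, evaluated on the currents, acts as zero on $\operatorname{gr}M$. Consequently, a point of $\operatorname{Spec}R$ gives a Laurent polynomial map
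$$\varphi:\mathbb C^\times\to X_V\cap\mathfrak h^\perp .$$

We now use the hypothesis on $X_V$.

- In type $A$, an element of $X_V\cap\mathfrak h^\perp$ is a matrix $(v_iw_j)$ with $v_iw_i=0$ for all $i$. It is supported on $I\times I^c$ for some index set $I$.
- In type $C$, it is a square $v^2\in\operatorname{Sym}^2\mathbb C^{2n}$ with $v_iv_{-i}=0$ for all $i$. So $v$ lies in a coordinate Lagrangian subspace.

In both cases, $X_V\cap\mathfrak h^\perp$ lies in a finite union of subspaces of the form $\bigoplus_{(\alpha,\varpi)>0}\mathfrak g_\alpha$. Since $\mathbb C^\times$ is irreducible, $\varphi$ takes values in one of them. So every nonconstant monomial of $Q$-weight zero vanishes at $\varphi$.

The weight-zero subalgebra $R_0$ is generated by finitely many such monomials, and they are nilpotent by the Nullstellensatz. Thus $R_0$ is finite-dimensional. Each weight space of $\overline M$ is finitely generated over $R_0$, so it is finite-dimensional too. ∎

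**Lemma 2.4.** *Let $M$ be a generalised weight module with weights in $\nu+Q$. Suppose that, for some $c$, all $E^\alpha_n$ with $n\ge c$ act locally nilpotently on $M$. Then $M$ has finite length. In particular, every object of $\widehat{\mathcal C}$ has finite length.*

*Proof.* We use repeatedly that the vectors on which a given $E^\alpha_n$ acts nilpotently form a submodule. This shows, first, that the hypothesis holds for finitely generated $M$.

Let $L$ be a simple subquotient of $M$. By Lemma 2.3, $L[\nu]$ has a vector $v\otimes\mathrm e^\beta$ of lowest conformal weight. Comparing its weight with that of $E^\alpha_nv\otimes\mathrm e^{\beta+\alpha}$ gives $E^\alpha_nv=0$ for $n>2(\alpha,\beta)+2$.

Suppose that $2(\alpha,\beta)+2<-c-1$ for a long root $\alpha$. Then $E^\alpha_{-n}$ and $E^{-\alpha}_n$ are both locally nilpotent on $L$, for $n=c$ and $n=c+1$. So $\alpha^\vee_0-nk$ has integer eigenvalues for both values of $n$, contradicting $k\notin\mathbb Z$. Since the long roots span $\mathfrak h^*$, it follows that $\beta$ lies in a finite set independent of $L$.

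Let $\mathfrak c\subset U$ be the span of all the $h$ and $\tilde h$. By Lemma 2.3 for $M=V$, the algebra $U/C_2(U)$ is a finite module over $\operatorname{Sym}\mathfrak c$. It surjects onto the associated graded of the Zhu algebra $\mathrm{Zhu}(U)$. So $\mathrm{Zhu}(U)$ is a finite right module over $\operatorname{Sym}\mathfrak c$.

The top space of $L[\nu]$ is therefore a simple quotient of the finite-dimensional module
$$\mathrm{Zhu}(U)\otimes_{\operatorname{Sym}\mathfrak c}\mathbb C_{(\nu+\beta,\beta)}.$$
Hence $M$ has only finitely many simple subquotients $L_1,\dots,L_s$ up to isomorphism. Choose a weight $(\mu_j,\Delta_j)$ of each $L_j$. Every nonzero subquotient of $M$ has one of these weights, so the length of $M$ is at most $\sum_j\dim M_{\mu_j,\Delta_j}$. ∎

**Lemma 2.5.** *Every finitely generated grading-restricted generalised $U$-module $X$ is $C_1$-cofinite and has finite length. Hence $\mathcal C^1_U$ is closed under contragredients.*

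*Proof.* Passing to a summand, assume that the generalised eigenvalues of the $\tilde h_0$ lie in one coset $\eta+Q$. Define $T(h)=\tilde h_0-(\beta,h)$ on the generalised eigenspace of $\eta+\beta$. The $T(h)$ are commuting $U$-module endomorphisms, and they preserve every submodule.

Choose a basis $h^i$ of $\mathfrak h$ with $(\tilde h^i|\tilde h^j)=\delta_{ij}$. For scalars $T_i$, the vector $\xi=\sum_iT_i(h^i-\tilde h^i)$ satisfies $\xi_0=0$ on $U$. So the vertex operators of $\sigma^\xi X$, and their Jacobi identity, are polynomial in the $T_i$. We may therefore substitute $T_i=T(h^i)$. This gives a module $\widetilde X$ with the following properties.

- Its modes $\tilde h_0$ are semisimple, with weights in $Q$.
- It is generated by any finite-dimensional $T$-stable generating subspace of $X$.
- It is grading-restricted, because $L_0$ has changed by an element of the finite-dimensional algebra $\operatorname{End}_U(X)$.
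- Every submodule of $X$ is a submodule of $\widetilde X$.
- $\mathsf K(\widetilde X)=\mathsf K(X)$, because the modes defining $\mathsf K$ are unchanged.

Decompose $\widetilde X$ into generalised eigenspaces of the endomorphisms $h_0-\tilde h_0$. By Lemma 2.2, it is a finite sum of modules $M[\nu]$ with $M\in\widehat{\mathcal C}$. Lemmas 2.3 and 2.4 now give the first claim.

An object $X$ of $\mathcal C^1_U$ is finitely generated, so it has finite length. Then $X'$ has finite length, so it is finitely generated and hence $C_1$-cofinite. ∎

### 2.3 The ribbon structure

By Lemma 2.5 and Theorem 1.1, $\mathcal C^1_U$ is a ribbon category. Let $\mathcal D_\nu\subset\mathcal C_U^1$ consist of the modules on which the $\tilde h_0$ are semisimple with weights in $Q$ and $h_0-\tilde h_0=(\nu,h)$. By Lemmas 2.2 and 2.3, these are exactly the $M[\nu]$ with $M\in\mathcal C$.

Zero modes act as derivations of intertwining operators, so $\mathcal D_{\nu_1}\boxtimes\mathcal D_{\nu_2}\subset\mathcal D_{\nu_1+\nu_2}$. Write
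$$M_1[\nu_1]\boxtimes M_2[\nu_2]=M[\nu_1+\nu_2].$$
By Lemma 2.2, $M\in\mathcal C$ receives a universal intertwining operator from $M_1\otimes M_2$. So $M$ is the fusion product $M_1\boxtimes M_2$, and it is canonically independent of the representatives $\nu_i$.

Evaluate a product or iterate of $U$-intertwining operators on vectors $m_i\otimes\mathrm e^{\beta_i}$, and take the coefficient of the lowest lattice vector. The result is the corresponding expression for $V$, multiplied by an expansion of
$$\pm\prod_{i<j}(z_i-z_j)^{2(\beta_i,\beta_j)}.$$
This rational function has no zeros or poles on configuration space. Dividing by it shows that the correlation functions for $V$ converge and have the same analytic continuation properties as those for $U$.

The unit, associativity and braiding isomorphisms are characterised by identities among such functions ([HLZ]; see also [CKM, §3.3]). Those of $U$ therefore induce those of $V$, independently of the $\nu_i$, and the coherence axioms are inherited.

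The twists agree because $V_Q$ is $\mathbb Z$-graded. Evaluation and coevaluation are inherited because $M[\nu]'\cong M'[-\nu]$. Together with Lemma 2.4, this proves Theorem A. ∎

## 3. Induction to the inverse-reduction algebra

From now on, $\mathfrak g=\mathfrak{sl}_3$, $k=-3+u/2$ and $E^i=E^{\alpha_i}$.

### 3.1 The facts we use

**Ordinary modules** [A3, CHY, C1]. The ordinary $V$-modules form a semisimple tensor category with simple objects $\mathcal L_\lambda$ and fusion coefficients $N_{\lambda\lambda'}^{\lambda''}$.

**The Bershadsky–Polyakov algebra** ([A2]; conventions of [FRR, §3]). The simple algebra $W$ of level $k$ is generated by $J$, $G^\pm$ and its conformal vector. It is rational and $C_2$-cofinite, with simple modules $H_\lambda$, and $\sigma^JH_\lambda\cong H_{\nabla\lambda}$.

We have $(J|J)=(u-3)/3$ and $L_1J=(J|J)\mathbf 1$. So $W'$ has highest weight $(-(u-3)/3,0)$, and hence $W'\cong\sigma^{-J}W$.

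**Free fields** [FRR, §§4.1–4.2]. For $i=2,3$, let $\Pi_i$ be the half-lattice algebra generated by $a_i$, $d_i$ and $\mathrm e^{\pm a_i}$, where $(a_i|a_i)=(d_i|d_i)=0$ and $(a_i|d_i)=2$. Give it the conformal vector $\frac12{:}a_id_i{:}+\partial\xi_i$, where
$$\xi_2=-\tfrac12d_2,\qquad\xi_3=\tfrac k3a_3-\tfrac12d_3.$$
Then $\Pi_i'\cong\sigma^{2\xi_i}\Pi_i$.

The bosonic ghost algebra $\mathsf G$, generated by $\hat\beta$ and $\hat\gamma$, embeds conformally in $\Pi_2$ by FMS bosonisation. Here $\hat\beta=\mathrm e^{a_2}$ and $b:={:}\hat\beta\hat\gamma{:}=\frac12(d_2-a_2)$. The lower-bounded module $\sigma^{\mu a_2-b}\Pi_2$ is a relaxed ghost module with charges in $\mu+\mathbb Z$. Its top space is free of rank one over $\mathbb C[\hat\beta_0^{\pm1}]$. The case $\mu=0$ gives the standard sequence
$$0\to\mathsf G\to\Pi_2\to\sigma^b\mathsf G\to0.\tag{3}$$

**Inverse reduction** ([ACG]; formulas of [FRR, §4.3]). There are conformal embeddings
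$$V\subset B=W\otimes\mathsf G\otimes\Pi_3\subset A=W\otimes\Pi_2\otimes\Pi_3$$
under which
$$\begin{gathered}E^1=\hat\gamma\,\mathrm e^{a_3},\quad E^2=\mathrm e^{a_2},\quad E^3=\mathrm e^{a_3},\quad \omega_1=\tfrac k3a_3+\tfrac12d_3,\quad \omega_2=J+b+\tfrac12d_3,\\ E^{-\alpha_1}=G^+\mathrm e^{-a_3}+\cdots,\qquad E^{-\alpha_2}=G^-+\cdots .\end{gathered}\tag{4}$$
The omitted terms involve only $J$, $\mathsf G$ and $\Pi_3$.

The module $\mathcal R_{\lambda,\gamma}$ is
$$H_\lambda\otimes\sigma^{\mu a_2-b}\Pi_2\otimes\sigma^{\nu a_3-d_3/2}\Pi_3,\tag{5}$$
with $\mu,\nu$ chosen so that its weights lie in $\gamma+Q$. For $\mu\in\mathbb Z$, [FRR] semisimplifies the ghost factor, which does not change the composition factors.

Finally, for suitable $\nu$,
$$\sigma^{-\omega_1}\mathcal L_\lambda\hookrightarrow H_\lambda\otimes\mathsf G\otimes\sigma^{\nu a_3-d_3/2}\Pi_3.\tag{6}$$
Indeed, the vector $u_{0,0,t^2_\lambda}$ of [FRR, §5.1] becomes a highest-weight vector of weight $\bar\lambda$ under $\sigma^{\omega_1}$.

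### 3.2 Local modules

Extend $\alpha_i\mapsto a_i$, for $i=2,3$, to a linear map $\gamma\mapsto a_\gamma$ on $\mathfrak h^*$. By (4), $(a_\gamma|h)=(\gamma,h)$. So $\sigma^{a_\gamma}$ shifts $\mathfrak h$-weights by $\gamma$. Put
$$X(g,\gamma,\lambda)=\sigma^{g+a_\gamma}(H_\lambda\otimes\Pi_2\otimes\Pi_3),\qquad g\in P,\ \gamma\in\mathfrak h^*/Q.$$

**Lemma 3.1.** *These are pairwise nonisomorphic simple $A$-modules, and they lie in $\mathcal C$. Every $A$-module in $\mathcal C$ is a direct sum of them.*

*Proof.* The eigenvalues $(\alpha_i,g)$ of $(a_i)_0$ determine $g$. After untwisting by $g$, the actions of $W$ and the $(d_i)_0$ determine $\lambda$ and $\gamma$.

For $g=-\omega_2$, the module has the form (5), with $\nabla^{-1}\lambda$ in place of $\lambda$. It is lower bounded with finite multiplicities, so it has finite length by Lemma 2.4. Spectral flow preserves $\mathcal C$, so all the modules lie in $\mathcal C$.

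Let $X$ be an $A$-module in $\mathcal C$. Weak $W$-modules are semisimple [ABD], so $X=\bigoplus_\lambda H_\lambda\otimes X_\lambda$, where each $X_\lambda$ is a $\Pi_2\otimes\Pi_3$-module. We apply the usual lattice argument to $X_\lambda$ (compare [BDT]).

By Lemma 2.1, $X_\lambda$ is a Fock space tensored with a vacuum space. Removing the Heisenberg exponentials from $Y(\mathrm e^{a_i},z)$ leaves an invertible series $Z_i(z)$ in integer powers of $z$. It acts on the vacuum space, commutes with $(a_i)_0$, and satisfies $z\partial_zZ_i=(a_i)_0Z_i$. Hence $(a_i)_0$ is semisimple with integer eigenvalues.

By (4), the $(d_i)_0$ are then semisimple too. The operators $Z_i(1)$ shift their eigenvalues freely, so the vacuum space is a graded free module over $\mathbb C[Z_2(1)^{\pm1},Z_3(1)^{\pm1}]$. This gives the decomposition. ∎

Thus $A$ is a commutative algebra in $\mathcal C$ with trivial twist. Let $\mathcal C_A$ be its monoidal category of possibly nonlocal modules. The subcategory $\mathcal C_A^{\rm loc}$ of local modules is the category of $A$-modules in $\mathcal C$, with their fusion product ([HKL, CKM], applied as in [CMY]).

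Induction $\operatorname{Ind}=A\boxtimes-$ is monoidal and left adjoint to restriction $\operatorname{Res}$. It is exact by Theorem A, and
$$\operatorname{Res}(\operatorname{Ind}M\otimes_AX)\cong M\boxtimes\operatorname{Res}X.\tag{7}$$

### 3.3 The order filtration

For $M\in\mathcal C$, $i\in\{2,3\}$ and $m\in\mathbb Z$, define the submodule
$$\tau_i^mM=\{v\in M: E^i_n\text{ acts nilpotently on }v\text{ for every }n\ge-m\}.$$
Clearly $\tau_i^m(M/\tau_i^mM)=0$.

Identify $g\in P$ with $(g_2,g_3)=((\alpha_2,g),(\alpha_3,g))\in\mathbb Z^2$, and use the componentwise partial order. We write $g>g'$ for $g\ge g'$ and $g\neq g'$. Call $M$ *pure of order $g$* if $\tau_i^{g_i}M=M$ and $\tau_i^{g_i+1}M=0$ for $i=2,3$.

Every simple module $L$ is pure. Indeed, $\tau_i^mL=L$ for $m\ll0$, and the argument with $k\notin\mathbb Z$ in Lemma 2.4 shows that this fails for $m\gg0$. In a pure module of order $g$, simple submodules have order $g$ and all composition factors have order at least $g$.

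On $X(g,\gamma,\lambda)$, the field $E^i(z)$ is $z^{g_i}$ times an invertible lattice shift times exponentials in the commuting modes of $a_i$. So $E^i_n$ is locally nilpotent for $n\ge-g_i$, and bijective for $n=-g_i-1$. Hence $X(g,\gamma,\lambda)$ is pure of order $g$.

**Lemma 3.2.** *If $\tau_i^{m}M_1=M_1$ and $\tau_i^{m'}M_2=M_2$, then $\tau_i^{m+m'}(M_1\boxtimes M_2)=M_1\boxtimes M_2$.*

*Proof.* By spectral flow, we may assume that $m=m'=0$. For $n\ge0$ and any intertwining operator $\mathcal Y$,
$$E^i_n\mathcal Y(v_1,z)v_2=\mathcal Y(v_1,z)E^i_nv_2+\sum_{j=0}^n\binom njz^{n-j}\mathcal Y(E^i_jv_1,z)v_2.$$
The $E^i_j$ with $j\ge0$ commute and are locally nilpotent on $M_1$ and $M_2$. So a power of $E^i_n$ kills $\mathcal Y(v_1,z)v_2$. ∎

Since $A$ has order $0$, it follows that $\tau_i^mX$ is an $A$-submodule for every $X\in\mathcal C_A$.

**Lemma 3.3.** *We have $\tau_3^1(B/V)=B/V$. Every composition factor of $A/V$ has order $>0$.*

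*Proof.* Let $B^\circ\subset B$ be the preimage of $\tau_3^1(B/V)$. It contains $\mathrm e^{-a_3}$, because $E^3_{-1}\mathrm e^{-a_3}=\mathbf 1$.

The vertex operator of $B$ induces a map $(B^\circ/V)\boxtimes B^\circ\to B/B^\circ$. By Lemma 3.2, its image lies in $\tau_3^1(B/B^\circ)=0$. So $B^\circ$ is a vertex subalgebra.

It contains $V$ and $\mathrm e^{\pm a_3}$, and hence $a_3$. By (4), it then contains $d_3$, $\hat\beta$, $\hat\gamma$, $J$ and $G^\pm$. It also contains the conformal vector. Thus $B^\circ=B$.

By (3), $A/B\cong\sigma^bB$, and so $\tau_2^1(A/B)=A/B$. As $A$ has order $0$, the second claim follows. ∎

**Lemma 3.4.** *Suppose that all composition factors of $M\in\mathcal C$ have order $\ge g$. Then those of $(A/V)\boxtimes M$ have order $>g$, so this module has no nonzero map to a pure module of order $g$. Consequently, every pure object of $\mathcal C_A$ is local, and so is every simple object of $\mathcal C_A$.*

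*Proof.* The first claim follows from Lemmas 3.2 and 3.3 and exactness.

Let $X\in\mathcal C_A$ be pure, with action $\mu_X$. The map
$$\mu_X\circ(c_{X,A}c_{A,X}-\mathrm{id}):A\boxtimes X\to X$$
vanishes on $V\boxtimes X$. It factors through $(A/V)\boxtimes X$, so it is zero. This is locality.

If $X$ is simple in $\mathcal C_A$, then each $\tau_i^mX$ is $0$ or $X$. So $X$ is pure. ∎

**Lemma 3.5.** *Both $\operatorname{Res}:K(\mathcal C_A)\to K(\mathcal C)$ and $\operatorname{Ind}:K(\mathcal C)\to K(\mathcal C_A)$ are injective. A simple object of $\mathcal C_A$ of order $g$ has exactly one $V$-composition factor of order $g$, namely its socle.*

*Proof.* Let $X$ be such an object, and let $L\subset X$ be a simple $V$-submodule. The map $A\boxtimes L\to X$ is onto, so $X/L$ is a quotient of $(A/V)\boxtimes L$. Lemma 3.4 gives the second claim.

Suppose that nonisomorphic simple objects $X_1,X_2$ have the same socle $L$. Then $\operatorname{Ind}L\to X_1\oplus X_2$ is onto. The quotient of $X_1\oplus X_2$ by the diagonal copy of $L$ is thus a quotient of $(A/V)\boxtimes L$. But it contains $L$, contradicting Lemma 3.4.

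For any simple $L\in\mathcal C$, the module $A\boxtimes L$ contains $L$ once, and its other factors have higher order. So $\operatorname{Ind}L$ has exactly one factor $X_L$ with socle $L$, and its other factors have higher order.

Thus $L\leftrightarrow X_L$ is a bijection between the simple objects of $\mathcal C$ and $\mathcal C_A$. Both maps are unitriangular with respect to it, and so are injective. ∎

**Lemma 3.6.** *We have $\operatorname{Ind}\mathcal L_\lambda\cong X(0,\gamma,\lambda)$ for some $\gamma$.*

*Proof.* The calculation in Lemma 3.2 shows that all $E^\alpha_n$ with $n\ge0$ are locally nilpotent on a fusion product of ordinary modules. By the PBW theorem, this product is generated by a finite-dimensional $\mathfrak g[t]$-module. So it is ordinary, and it agrees with the product recalled in §3.1.

Let $Y\in\mathcal C_A$ be simple of order $>0$. By rigidity, (7) and Lemma 3.2,
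$$\operatorname{Hom}_A(Y,\operatorname{Ind}\mathcal L_\lambda)\subset\operatorname{Hom}_V(\mathcal L_\lambda'\boxtimes Y,A)=0.$$
So the $A$-submodules $\tau_i^1\operatorname{Ind}\mathcal L_\lambda$ vanish. Hence $\operatorname{Ind}\mathcal L_\lambda$ is pure. It is therefore local and semisimple.

The module $\mathcal L_\lambda'\boxtimes\mathcal L_\lambda$ is semisimple, and $A$ has socle $V$. Therefore
$$\operatorname{End}_A(\operatorname{Ind}\mathcal L_\lambda)\cong\operatorname{Hom}_V(\mathcal L_\lambda'\boxtimes\mathcal L_\lambda,A)=\operatorname{Hom}_V(\mathcal L_\lambda'\boxtimes\mathcal L_\lambda,V)\cong\mathbb C.$$
So $\operatorname{Ind}\mathcal L_\lambda$ is simple. Applying $\sigma^{\omega_1}$ to (6) identifies it. ∎

Every simple local module is thus the product of an invertible object $\sigma^{g+a_\gamma}A$ with a rigid object $\operatorname{Ind}\mathcal L_\lambda$. So $\mathcal C_A^{\rm loc}$ is rigid.

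We now use [CMSY, Theorem 3.14]. For a commutative algebra with trivial twist in a locally finite abelian ribbon category, it says that $\mathcal C_A$ is rigid if $\mathcal C_A^{\rm loc}$ is rigid and all simple objects of $\mathcal C_A$ are local. Hence $\mathcal C_A$ is rigid.

## 4. Proof of Theorem B

### 4.1 The ring $K(\mathcal C_A)$

Put
$$t^\gamma=[\sigma^{a_\gamma}A],\qquad s^g=[\sigma^gA],\qquad y^g=s^gt^{-ug/2},\qquad \ell_\lambda=[\operatorname{Ind}\mathcal L_\lambda]\,t^{-\bar\lambda}.$$
The coefficient $N_{\lambda\lambda'}^{\lambda''}$ vanishes unless $\bar\lambda+\bar\lambda'-\bar\lambda''\in Q$. So Lemmas 3.1, 3.4 and 3.6 identify $K(\mathcal C_A)$ with $\mathbb K$.

Since $kg\equiv ug/2$ modulo $Q$, the module with class $\ell_\lambda y^gt^\gamma$ has weights in $\gamma+Q$. From $\sigma^JH_\lambda\cong H_{\nabla\lambda}$ we get $\ell\ell_\lambda=\ell_{\nabla\lambda}$ and $\ell^3=1$. More generally,
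$$[\sigma^{mJ+g+a_\delta}(H_\lambda\otimes\Pi_2\otimes\Pi_3)]=\ell^m\ell_\lambda y^gt^\gamma,$$
where $\gamma+Q$ is the coset containing the weights of this module.

Modulo the span of $a_2$ and $a_3$, formula (4) gives
$$b\equiv-J-\omega_3,\qquad -b-\tfrac12d_3\equiv J-\omega_2,\qquad -J+2\xi_2+2\xi_3\equiv J-2\omega_2.$$
Both $\sigma^bA$ and the contragredient $A'$ have weights in $Q$. Setting $r=\ell y^{-\omega_2}$, we obtain
$$x_2:=[\sigma^bA]=\ell^{-1}y^{-\omega_3},\qquad [\sigma^g\mathcal R_{\lambda,\gamma}]=\operatorname{Res}(r\,s^g\ell_\lambda t^\gamma),\qquad [A']=\ell y^{-2\omega_2}.\tag{8}$$

Put $x_3=\ell^{-1}y^{\omega_1}$. The classes $x_2$ and $x_3$ have orders $(1,0)$ and $(0,1)$. So $\mathbb K=\mathbb K_0[x_2^{\pm1},x_3^{\pm1}]$, where $\mathbb K_0$ is the part of order zero. Moreover, $[A']=(x_2x_3)^{-2}$.

Let $\kappa:K(\mathcal C)\to\mathbb K$ be the injective ring homomorphism given by induction, and put
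$$D=\kappa(\operatorname{Res}1)=[\operatorname{Ind}A].$$
By (7), $\operatorname{Res}(\kappa(m)x)=m\operatorname{Res}x$. Since $\operatorname{Res}$ is injective and $K(\mathcal C)$ is commutative, this gives
$$\kappa(\operatorname{Res}x)=Dx,\qquad \operatorname{Res}x\cdot\operatorname{Res}x'=\operatorname{Res}(Dxx'),\qquad \kappa[\sigma^gM]=s^g\kappa[M].\tag{9}$$

### 4.2 The class of the induced algebra

**Proposition 4.1.** $D=(1+x_2)(1+x_3)(1+x_2x_3)$.

*Proof. Step 1: divisibility.* By (3) and (9),
$$\kappa[\sigma^{nb}B]+\kappa[\sigma^{(n+1)b}B]=Dx_2^n.$$
By (4), $6b=-6\omega_3-6J+2ka_3$. Since $\sigma^{3J}W\cong W$ and $2k\in\mathbb Z$, we have $\sigma^{6b}B\cong\sigma^{-6\omega_3}B$. Also $s^{-6\omega_3}=x_2^6$.

The alternating sum over $0\le n\le5$ is therefore
$$(1-x_2^6)\kappa[B]=D(1-x_2+\dots-x_2^5).$$
Multiply by $1+x_2$ and cancel the non-zero-divisor $1-x_2^6$. This gives $D=(1+x_2)\kappa[B]$.

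By Lemmas 3.2 and 3.3, $\kappa[B]\in1+x_3\mathbb K_0[x_2,x_3]$. So $D$ is a polynomial in $x_2,x_3$, it is divisible by $1+x_2$, and $D|_{x_3=0}=1+x_2$.

*Step 2: symmetry.* Let $w$ be an automorphism of $V$ lifting the Weyl reflection $w_1$. We choose it so that it exchanges $E^2$ and $E^3$ up to signs.

The commuting operators $E^2_{-1}$ and $E^3_{-1}$ are bijective on $A$. Their product is locally nilpotent on $A/V$, by Lemma 3.3. So, as an affine Lie algebra module, $A$ is the Ore localisation of $V$ at these operators. Hence $w$ extends to a linear bijection of $A$ compatible with the action of $V$.

The $V$-intertwining operators $Y_A$ and $w^{-1}Y_A(w\,\cdot\,,z)w$ agree on $V\otimes A$. Their difference defines a map $(A/V)\boxtimes A\to A$, which is zero by Lemma 3.4. So $w$ is a conformal automorphism of $A$. It exchanges $a_2$ and $a_3$, because $a_i=(\partial\mathrm e^{a_i})_{(-1)}\mathrm e^{-a_i}$.

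Twisting by $w$ is thus a ring automorphism of $\mathbb K$. It preserves $\mathbb K_0$ and sends $y^g$ to $y^{w_1g}$. It fixes $[A']=\ell y^{-2\omega_2}$, so it fixes $\ell$. Therefore it exchanges $x_2$ and $x_3$.

It also fixes $D$, because $\operatorname{Res}D=[A\boxtimes A]$. By Step 1, $D$ is divisible by $1+x_3$, and $D|_{x_2=0}=1+x_3$.

*Step 3: duality.* Duality in $\mathcal C_A$ gives an involution $*$ of $\mathbb K$ that preserves $\mathbb K_0$ and inverts $x_2$ and $x_3$. Induction preserves duals, so by (9),
$$D^*=\kappa(\operatorname{Res}[A'])=(x_2x_3)^{-2}D.$$
Since $D$ is a polynomial with constant term $1$, it has degree at most $2$ in each variable, and its coefficient of $x_2^2x_3^2$ is $1$. Therefore
$$D=(1+x_2)(1+x_3)(1+c_2x_2+c_3x_3+x_2x_3),\qquad c_2,c_3\in\mathbb K_0.$$
Setting $x_3=0$ gives $c_2=0$, and setting $x_2=0$ gives $c_3=0$. ∎

Expanding, and using $x_2x_3=\ell y^{\omega_2}$, we find
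$$rD=\ell y^{-\omega_2}+y^{-\omega_1}+y^{\omega_3}+2\ell^{-1}+\ell y^{-\omega_3}+\ell y^{\omega_1}+y^{\omega_2}=\Theta.$$
Part 1 of Theorem B now follows from (8) and (9). The same formulas give
$$[\mathcal R_{\lambda,\gamma}][\mathcal R_{\lambda',\gamma'}]=\operatorname{Res}\big(r\,\Theta\,\ell_\lambda\ell_{\lambda'}t^{\gamma+\gamma'}\big).$$
Substituting $y^g=s^gt^{-ug/2}$ yields (1), which is part 2.

### 4.3 The Verlinde formula

Let $j_\lambda=(\lambda_2-\lambda_1)/3$, and let $\rho$ be the Weyl vector. For a label $Z=(g',\lambda',\gamma')$, the S-kernel of [FRR, §§3.6, 5.2] is
$$\mathsf S_{\sigma^g\mathcal R_{\lambda,\gamma},Z}=e^{-2\pi i(u(g,g')/2+(\gamma,g')+(g,\gamma'))}\,\mathsf S^W_{\lambda\lambda'},$$
$$\mathsf S^W_{\lambda\lambda'}=\frac{i}{\sqrt3\,u}\,e^{2\pi i(j_\lambda+j_{\lambda'}-u/3)}\sum_{v\in S_3}\det(v)\,e^{-4\pi i(v(\bar\lambda+\rho),\bar\lambda'+\rho)/u}.$$

The ratio $\mathsf S^W_{\lambda\lambda'}/\mathsf S^W_{\varnothing\lambda'}$ is $e^{2\pi ij_\lambda}$ times a Galois conjugate of the corresponding ratio for $L_{u-3}(\mathfrak{sl}_3)$ [FRR, §3.7]. The classical Verlinde formula, and the additivity of $j_\lambda$ modulo $\mathbb Z$ under fusion, show that it is a character of the fusion ring. So there is a ring homomorphism $\chi_Z:\mathbb K\to\mathbb C$ with
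$$\chi_Z(\ell_\lambda y^gt^\gamma)=e^{-2\pi i((g,\gamma')+(\gamma,g'))}\,\mathsf S^W_{\lambda\lambda'}/\mathsf S^W_{\varnothing\lambda'}.$$
By (8), the linear extension of the kernel is
$$\mathsf S_{\operatorname{Res}x,Z}=\mathsf S^W_{\varnothing\lambda'}\,\chi_Z(r^{-1}x).$$

For the other modules, [FRR, §§5.3–5.4] uses coresolutions that are periodic up to spectral flow and sums the resulting geometric series. This amounts to the following rule. If $p$ is a nonzero Laurent polynomial in the spectral flows and $p[M]=\operatorname{Res}x$, then
$$\mathsf S_{M,Z}=\mathsf S_{\operatorname{Res}x,Z}/\chi_Z(p).$$
Here we identify $\sigma^g$ with $s^g$, and $\chi_Z(p)\neq0$ for generic $\gamma'$.

Such a relation exists for every $M$. Indeed, $p=(1-x_2^6)(1-x_3^6)(1-x_2^6x_3^6)$ is a polynomial in the $s^g$ and is divisible by $D$. Injectivity of $\kappa$ then gives $p[M]=\operatorname{Res}(\kappa[M]\,p/D)$.

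Applying $\kappa$ to any such relation gives $p\,\kappa[M]=Dx$. So the rule is independent of the relation chosen, and
$$\mathsf S_{M,Z}=\mathsf S^W_{\varnothing\lambda'}\,\frac{\chi_Z(\kappa[M])}{\chi_Z(\Theta)}.$$
For $M=V$, this is the vacuum kernel of [FRR, §5.4], since $\chi_Z(\ell)=e^{-2\pi i(j_{\lambda'}-u/3)}$. Hence
$$\mathsf S_{M,Z}/\mathsf S_{V,Z}=\chi_Z(\kappa[M]).$$
The right side is multiplicative under fusion. This proves part 3. ∎

The integral form of the standard Verlinde formula in [FRR, §5.5] is this identity with the S-transform inverted.

## 5. Proof of Theorem C

### 5.1 The Müger centre

Let $M\in\mathcal C$ have trivial monodromy with every object. Then $\operatorname{Ind}M$ is local, and each of its simple summands $Y$ has trivial monodromy with every local module.

By the balancing equation, the monodromy of $Y$ with $\sigma^\xi A$ is $e^{2\pi i\xi_0}$. Taking all $\xi=a_\gamma$ shows that $Y$ has order $0$. Taking $\xi\in P$ shows that its weights lie in $Q$. So $[Y]=\ell_\lambda$ for some $\lambda$.

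We claim that $\lambda=\varnothing$. For $u=3$ there is nothing to prove. For $u\ge5$, fuse $Y$ with $\operatorname{Ind}\mathcal L_{(u-4,1,0)}$. Let
$$\epsilon_0=\omega_1,\qquad\epsilon_1=\omega_2-\omega_1,\qquad\epsilon_2=-\omega_2.$$
The summand labelled by $\bar\lambda+\epsilon_i$ occurs exactly when $\lambda_i>0$. The lowest conformal weight of $\mathcal L_\lambda$ is $(\bar\lambda,\bar\lambda+2\rho)/u$. So the monodromy on this summand is
$$\exp\big(4\pi i\,[(\bar\lambda+\rho,\epsilon_i)-1]/u\big).$$

If two labels $\lambda_i$ were positive, then $2(\bar\lambda+\rho,\alpha)/u$ would be an integer for some root $\alpha$. This is impossible, because $u$ is odd and $0<|(\bar\lambda+\rho,\alpha)|<u$. If $\lambda_1=u-3$, the monodromy is $e^{-4\pi i/3}$. If $\lambda_2=u-3$, it is $e^{-8\pi i/3}$. Hence $\lambda=\varnothing$.

Thus $\operatorname{Ind}M\cong A^n$. Since $\kappa$ is injective, all composition factors of $M$ are $V$. But $M$ embeds in $A^n$, and $A/V$ has no composition factor $V$. So $M\cong V^n$.

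### 5.2 Projectivity

First, *a module $M$ whose composition factors all have the same order $g$ is semisimple*. To see this, let $T$ be the largest $A$-submodule of $\operatorname{Ind}M$ whose $V$-composition factors all have order $>g$. Then $X=\operatorname{Ind}M/T$ is pure of order $g$, and $M$ embeds in $X$. By Lemmas 3.4 and 3.1, $X$ is a sum of simple local modules of order $g$. By Lemma 3.5, $M$ lies in its $V$-socle.

Now let $\mathcal R=\mathcal R_{\lambda,\gamma}$ be simple. Its top space is a simple dense $\mathfrak{sl}_3$-module with finite multiplicities, so root vectors act injectively on it [Ma, §1]. Each $E^\alpha_0$ is therefore injective on $\mathcal R$. It is bijective, since by (5) the dimension of $\mathcal R_{\mu,\Delta}$ does not depend on $\mu\in\gamma+Q$.

Consider an extension $0\to\mathcal R\to M\to L\to0$ in $\mathcal C$ with $L$ simple. Each $E^\alpha_n$ is either injective or locally nilpotent on $L$. There are two cases.

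- *Some $E^\alpha_0$ is locally nilpotent on $L$.* It is bijective on $\mathcal R$, so the vectors of $M$ on which it is nilpotent form a submodule complementary to $\mathcal R$.
- *Every $E^\alpha_0$ is injective on $L$.* For $n\ge1$, the operator $E^\alpha_nE^{-\alpha}_0$ preserves $\mathfrak h$-weights and lowers conformal weights. It is not injective, by Lemma 2.1. So every $E^\alpha_n$ with $n\ge1$ is locally nilpotent on $L$. Thus $L$ has order $(-1,-1)$, as does $\mathcal R$, and $M$ is semisimple.

The extension splits in both cases. Since objects have finite length, $\mathcal R$ and its spectral flows are injective. In a rigid abelian category, injective objects are projective.

The module $\mathcal R_{\lambda,\gamma}$ is simple for generic $\gamma$ [FRR, §§4.3, 5.1]. For such an $\mathcal R$, every $M\in\mathcal C$ is a quotient of the projective module $\mathcal R'\boxtimes\mathcal R\boxtimes M$. So $\mathcal C$ has enough projectives.

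Finally, a module whose composition factors are all projective is their direct sum. Applied to (1), this proves the last assertion of Theorem C. ∎

## References

- [ABD] T. Abe, G. Buhl, C. Dong, *Rationality, regularity, and $C_2$-cofiniteness*, Trans. Amer. Math. Soc. 356 (2004).
- [ACG] D. Adamović, T. Creutzig, N. Genra, *Relaxed and logarithmic modules of $\widehat{\mathfrak{sl}}_3$*, Math. Ann. 389 (2024).
- [AW] R. Allen, S. Wood, *Bosonic ghostbusting*, Comm. Math. Phys. 390 (2022).
- [A1] T. Arakawa, *Associated varieties of modules over Kac–Moody algebras and $C_2$-cofiniteness of W-algebras*, Int. Math. Res. Not. (2015).
- [A2] T. Arakawa, *Rationality of Bershadsky–Polyakov vertex algebras*, Comm. Math. Phys. 323 (2013).
- [A3] T. Arakawa, *Rationality of admissible affine vertex algebras in the category $\mathcal O$*, Duke Math. J. 165 (2016).
- [ACK] T. Arakawa, T. Creutzig, K. Kawasetsu, *Weight representations of affine Kac–Moody algebras and small quantum groups*, arXiv:2311.10233.
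- [BDT] S. Berman, C. Dong, S. Tan, *Representations of a class of lattice type vertex algebras*, J. Pure Appl. Algebra 176 (2002).
- [C1] T. Creutzig, *Fusion categories for affine vertex algebras at admissible levels*, Selecta Math. 25 (2019).
- [C2] T. Creutzig, *Tensor categories of weight modules of $\widehat{\mathfrak{sl}}_2$ at admissible level*, J. Lond. Math. Soc. 110 (2024).
- [C3] T. Creutzig, *Resolving Verlinde's formula of logarithmic CFT*, arXiv:2411.11383.
- [CHY] T. Creutzig, Y.-Z. Huang, J. Yang, *Braided tensor categories of admissible modules for affine Lie algebras*, arXiv:1709.01865.
- [CKM] T. Creutzig, S. Kanade, R. McRae, *Tensor categories for vertex operator superalgebra extensions*, Mem. Amer. Math. Soc. 295 (2024).
- [CL] T. Creutzig, S. Lentner, *Affine $\mathfrak{sl}_2$ at admissible levels and quantum $\mathfrak{sl}_{2|1}$*, arXiv:2609.12895.
- [CMSY] T. Creutzig, R. McRae, K. Shimizu, H. Yadav, *Commutative algebras in Grothendieck–Verdier categories, rigidity, and vertex operator algebras*, arXiv:2409.14618.
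- [CMY] T. Creutzig, R. McRae, J. Yang, *Ribbon categories of weight modules for affine $\mathfrak{sl}_2$ at admissible levels*, arXiv:2411.11386.
- [FRR] J. Fasquel, C. Raymond, D. Ridout, *Modularity of admissible-level $\mathfrak{sl}_3$ minimal models with denominator 2*, arXiv:2406.10646.
- [FST] B. Feigin, A. Semikhatov, I. Tipunin, *Equivalence between chain categories of representations of affine $sl(2)$ and $N=2$ superconformal algebras*, J. Math. Phys. 39 (1998).
- [H] Y.-Z. Huang, *$C_1$-cofiniteness and vertex tensor categories*, arXiv:2509.10737.
- [HKL] Y.-Z. Huang, A. Kirillov Jr., J. Lepowsky, *Braided tensor categories and extensions of vertex operator algebras*, Comm. Math. Phys. 337 (2015).
- [HLZ] Y.-Z. Huang, J. Lepowsky, L. Zhang, *Logarithmic tensor category theory*, I–VIII, arXiv:1012.4193 and sequels.
- [KRW] K. Kawasetsu, D. Ridout, S. Wood, *Admissible-level $\mathfrak{sl}_3$ minimal models*, arXiv:2107.13204.
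- [Li] H. Li, *The physics superselection principle in vertex operator algebra theory*, J. Algebra 196 (1997).
- [Ma] O. Mathieu, *Classification of irreducible weight modules*, Ann. Inst. Fourier 50 (2000).
- [Mc] R. McRae, *Rigidity for pivotal braided r-categories of moderate growth and applications to vertex operator algebras*, arXiv:2611.17732.
- [NORW] H. Nakano, F. Orosz Hunziker, A. Ros Camacho, S. Wood, *Fusion rules and rigidity for weight modules over the simple admissible affine $\mathfrak{sl}(2)$ and $\mathcal N=2$ superconformal vertex operator superalgebras*, arXiv:2411.11387.
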